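\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of the Hyperbolic\\
Hubbard-Stratonovich Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller-Hill and Zirnbauer established the Hubbard-Stratonovich
transformation of Pruisken-Sch\"afer type for general non-compact
symmetry groups by a detailed analysis of the boundary of the
integration domain. We give a short proof of their theorem which needs
neither this boundary nor any root system. Completing the square in the
linear variables produces a complex contour on which the Gaussian decays
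rapidly, and one explicit homotopy carries this contour to the Euclidean
one. The regulator is then handled as an average over the source matrix.
We also show that the Pruisken-Sch\"afer parametrization is injective
and regular almost everywhere, which these authors left open.
\end{abstract}

\section{Introduction}

The derivation of non-linear sigma models for disordered electrons
\cite{weg79,schweg80,prusch82,efe83} passes through a
Hubbard-Stratonovich identity
\begin{equation}\label{HS}
  \int e^{-\Tr Q^2-2i\Tr QA}\,dQ = c\,e^{-\Tr A^2}.
\end{equation}
In the bosonic sector the matrix $A$ is hermitian with respect to an
indefinite metric $s$. The quadratic form $\Tr Q^2$ takes both signs on
such matrices, so one cannot integrate over all of them. Sch\"afer and
Wegner \cite{schweg80} used a complex contour instead. Pruisken and
Sch\"afer (PS) \cite{prusch82} proposed to integrate over those $Q$
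which the non-compact symmetry group can bring to block-diagonal form.
Their domain has a boundary, and this obstructs the usual shift
$Q\to Q-iA$.

Fyodorov \cite{fyod05} proved \eqref{HS} on the PS domain for $U(p,q)$
and $O(1,1)$, and found that the volume element has to change sign in
the second case. The formula for $O(p,q)$ was conjectured by Wei and
Fyodorov \cite{fyod07}. It was proved by Fyodorov, Wei and Zirnbauer
\cite{zirn08}, who remark that they could not obtain it by completing
the square. The general theorem is due to M\"uller-Hill and Zirnbauer
\cite{MZ}; see also the thesis \cite{MH}. Theirs is the only general
proof known to us. It triangulates a Weyl chamber, reparametrizes the
domain four times to expose its boundary, attaches new pieces along the
boundary, and deforms the result into a Euclidean domain. Delicate
estimates near the boundary strata then remove the attached pieces and
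compare two regularizations.

Our proof stays in the original coordinates $Q=e^YXe^{-Y}$, where $X$ is
block-diagonal. At fixed $Y$ the variable $X$ runs through a whole
vector space, so in this variable the square can be completed. Doing so
replaces $Q+iA$ by
\begin{equation}\label{idea}
  e^{Y}\big(X+i\,a_-(Y)\big)e^{-Y},
\end{equation}
where $a_-(Y)$ is the off-diagonal part of $e^{-Y}Ae^{Y}$. The trace of
the square of \eqref{idea} is $|X|^2+|a_-(Y)|^2$. It grows in all
directions when $As>0$, and it is unaffected by the outer conjugation.
We can therefore switch off the conjugation, straighten $a_-$ to a
linear map, and arrive at an ordinary Gaussian integral.

Several ingredients come from earlier work. The setting is that of
\cite{MZ}, as are the plan of reaching a Euclidean domain by Stokes'
theorem and the device of integrating over $X$ first, which serves there
to estimate boundary terms. Contour deformation, and the use of $As>0$
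to get decay in $Y$, go back to \cite{schweg80}. The decay in $a_-$ was
suggested to us by the Kudla-Millson form \cite{KM} and its description
as a Mathai-Quillen Thom form \cite{MQ,Bra}. The straightening of $a_-$
is the usual linear homotopy of degree theory. No result of these papers
is assumed below.

Section \ref{Results} fixes the setting and states the theorem and a
corollary. Section \ref{Examples} illustrates them and is not needed
later. All proofs are in section \ref{Proof}.

\section{Statement of result}\label{Results}

We work in the setting of \cite{MZ}. Fix a hermitian matrix
$s\in\mathfrak{gl}(n,\mathbb{C})$ with $s^2=1$, and put $\theta(X)=sXs$
and $\gamma(X)=-sX^\dagger s$. Let $\tau_j$ be a possibly empty family
of further involutive Lie algebra automorphisms. We assume that
$\theta$, $\gamma$ and the $\tau_j$ commute, and that
$\tau_j(s)=\eta_js$ with $\eta_j=\pm1$. Define the real vector spaces
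\begin{align*}
  \mathfrak{g}&=\{X\mid \gamma(X)=X,\ \tau_j(X)=X
     \text{ for all }j\},\\
  \mathcal{Q}&=\{Q\mid \gamma(Q)=-Q,\ \tau_j(Q)=\eta_jQ
     \text{ for all }j\}.
\end{align*}
Nothing below changes if $\mathfrak{gl}(n,\mathbb{C})$ is replaced by a
complex reductive subalgebra which contains $s$ and on which the
involutions act.

The definitions give $[\mathfrak{g},\mathfrak{g}]\subset\mathfrak{g}$,
$[\mathfrak{g},\mathcal{Q}]\subset\mathcal{Q}$ and
$[\mathcal{Q},\mathcal{Q}]\subset\mathfrak{g}$. In particular,
conjugation by $e^Y$ preserves $\mathcal{Q}$ for $Y\in\mathfrak{g}$.
Splitting into the parts which commute and anticommute with $s$, we
write
\[
  \mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p},\qquad
  \mathcal{Q}=\mathcal{Q}_+\oplus\mathcal{Q}_-,\qquad Q=Q_++Q_- .
\]
Elements of $\mathfrak{p}$ and $\mathcal{Q}_+$ are hermitian, those of
$\mathfrak{k}$ and $\mathcal{Q}_-$ are antihermitian, and
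$s\in\mathcal{Q}_+$. We use the scalar product
$\langle P,Q\rangle=\mathrm{Re}\Tr P^\dagger Q$ and its norm $|\cdot|$.
Then $\mathcal{Q}_+\perp\mathcal{Q}_-$ and
\begin{equation}\label{trace}
  \Tr PQ=\langle P_+,Q_+\rangle-\langle P_-,Q_-\rangle
  \qquad(P,Q\in\mathcal{Q}).
\end{equation}

If $Z$ anticommutes with $s$, then $Zs=\frac12[Z,s]$. Multiplication by
$s$ therefore exchanges $\mathfrak{p}$ and $\mathcal{Q}_-$, and
\[
  L:\ \mathfrak{p}\oplus\mathcal{Q}_+\to\mathcal{Q},\qquad
  (Y,X)\mapsto X+Ys
\]
is an isometric isomorphism. Put $m=\dim\mathfrak{p}$ and
$N=\dim\mathcal{Q}$. Orient $\mathfrak{p}$ and $\mathcal{Q}_+$, let $dY$
and $dX$ be their Euclidean volume forms, and normalize the constant
volume form $dQ$ on $\mathcal{Q}$ by $L^*dQ=dY\wedge dX$. Other choices
only multiply our integrals by a non-zero constant. Lebesgue measures
are written $|dY|$, $|dX|$ and so on.

The PS domain is the parametrized chain
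\[
  PS:\ \mathfrak{p}\oplus\mathcal{Q}_+\to\mathcal{Q},\qquad
  (Y,X)\mapsto e^YXe^{-Y}.
\]
Thus, with the signed Jacobian defined by $PS^*dQ=J\,dY\wedge dX$,
\[
  \int_{PS}f(Q)\,dQ=\int_{\mathfrak{p}\oplus\mathcal{Q}_+}
  f(e^YXe^{-Y})\,J(Y,X)\,|dY||dX| .
\]
The regulator of \cite{zirn08,MZ} is
\[
  \chi_\epsilon(Q)=\exp\Big(\frac{\epsilon}{4}\Tr[Q-\theta(Q)]^2\Big)
  =e^{-\epsilon|Q_-|^2}.
\]
The following is theorem 2.1 of \cite{MZ}, with the constant made
explicit.

\begin{thm}\label{main}
Let $A\in\mathcal{Q}$ satisfy $As>0$. Then
\[
  \lim_{\epsilon\to0+}\int_{PS}e^{-\Tr Q^2-2i\Tr QA}\,
  \chi_\epsilon(Q)\,dQ=c\,e^{-\Tr A^2},\qquad c=(-i)^m\pi^{N/2},
\]
and the integral converges absolutely for each $\epsilon>0$.
\end{thm}

To rewrite the integral in terms of Lebesgue measure, define a real
polynomial on $\mathcal{Q}_+$ by
\[
  \Delta(X)=\det\big(\mathfrak{p}\to\mathfrak{p},\ Z\mapsto[Z,X]s\big).
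\]
Since $\Delta(s)=2^m\neq0$, the open set
$U=\{X\in\mathcal{Q}_+\mid\Delta(X)\neq0\}$ has a complement of measure
zero.

\begin{cor}\label{signs}
$PS$ is a diffeomorphism from $\mathfrak{p}\times U$ onto an open set
$\mathrm{D}\subset\mathcal{Q}$, which differs from the image of $PS$ by
a null set. Define $\sigma$ on $\mathrm{D}$ by
$\sigma(e^YXe^{-Y})=\sgn\Delta(X)$. For $A\in\mathcal{Q}$ with $As>0$,
\[
  \lim_{\epsilon\to0+}\int_{\mathrm{D}}e^{-\Tr Q^2-2i\Tr QA}\,
  \chi_\epsilon(Q)\,\sigma(Q)\,|dQ|=c\,e^{-\Tr A^2}.
\]
\end{cor}

\begin{rem}
Corollary 2.2 of \cite{MZ} assumes that $PS$ is injective and regular
almost everywhere, and the remark after it leaves open whether this is
automatic. Corollary \ref{signs} shows that it is.
\end{rem}

\section{Examples}\label{Examples}

\subsection{$O(p,q)$, $U(p,q)$ and $Sp(2p,2q)$ symmetry}

In these cases the matrix entries are real, complex and quaternionic,
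respectively. Put $\beta=1,2,4$ accordingly, and let
$s=\mathrm{Diag}(1_p,-1_q)$. An element of $\mathcal{Q}_+$ is
$X=\mathrm{Diag}(X_1,X_2)$ with hermitian blocks, and
$Z\in\mathfrak{p}$ is determined by its upper right block $B$. The map
$Z\mapsto[Z,X]s$ reads $B\mapsto X_1B-BX_2$. If $\lambda_j$ and $\mu_k$
are the eigenvalues of $X_1$ and $X_2$, we get
\[
  \Delta(X)=\prod_{j=1}^p\prod_{k=1}^q(\lambda_j-\mu_k)^\beta .
\]
So $\sigma=1$ for $\beta=2,4$, while for $\beta=1$ we recover the
alternating sign of \cite{fyod07,zirn08}.

\subsection{The mechanism for $O(1,1)$ symmetry}

Omit the trace part of $X$, which contributes an ordinary Gaussian
integral. Write $X=xs/\sqrt2$ and
$Y=\frac y2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
and take $A=\alpha s/\sqrt2$ with $\alpha>0$. Then
$PS^*dQ=x\,dy\wedge dx$. Without regulator the integral over $x$ is
\[
  \int_{\mathbb{R}}e^{-x^2-2i\alpha x\cosh y}\,x\,dx
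  =-i\sqrt\pi\,e^{-\alpha^2}\,e^{-v^2}\frac{dv}{dy},
  \qquad v=\alpha\sinh y .
\]
The remaining integral is Gaussian in $v$ and gives
$-i\pi e^{-\alpha^2}$. In general $a_-(Y)$ plays the role of $v$, and a
homotopy replaces the substitution.

\section{Proof}\label{Proof}

Abbreviate $g(Q,A)=e^{-\Tr Q^2-2i\Tr QA}$. In section \ref{square} we
integrate $g$ without regulator, first over $X$ and then over $Y$. In
section \ref{size} we bound the volume of the PS domain. These two
results give the theorem in section \ref{regulator}, and the corollary
is deduced in section \ref{jacobian}. The letters $b$ and $C$ denote
positive constants whose values may change from line to line.

\subsection{The integral without regulator}\label{square}

The map $PS$ is linear in $X$, so $J(Y,X)$ is a polynomial in $X$. Both
thus extend to $X\in\mathcal{Q}_+\oplus i\mathcal{Q}_+$. For
$X\in\mathcal{Q}_+$ we have $|g(PS(Y,X),A)|=e^{-|X|^2}$, and hence
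\[
  F(Y,A)=\int_{\mathcal{Q}_+}g(PS(Y,X),A)\,J(Y,X)\,|dX|
\]
converges absolutely for all $Y\in\mathfrak{p}$ and $A\in\mathcal{Q}$.

\begin{lem}\label{lem_iterated}
Let $A$ range over a compact subset of $\{A\in\mathcal{Q}\mid As>0\}$.
Then $|F(Y,A)|\le Ce^{-b|Y|^2}$ uniformly in $A$, and
\[
  \int_{\mathfrak{p}}F(Y,A)\,|dY|=c\,e^{-\Tr A^2}.
\]
\end{lem}

\begin{proof}
Extend $dQ$ complex multilinearly to
$\mathcal{Q}^{\mathbb{C}}=\mathcal{Q}\oplus i\mathcal{Q}$. The form
$\omega=e^{-\Tr Q^2}dQ$ is holomorphic of top degree, hence closed.
Write $e^{-Y}Ae^{Y}=a_++a_-$ with $a_\pm=a_\pm(Y)\in\mathcal{Q}_\pm$,
and define
$\Psi:[0,1]\times(\mathfrak{p}\oplus\mathcal{Q}_+)\to
\mathcal{Q}^{\mathbb{C}}$ by
\begin{equation}\label{homotopy}
  \Psi_t(Y,X)=e^{tY}(X+iv_t)\,e^{-tY},\qquad
  v_t=t\,a_-(Y)+(1-t)\,sY\in\mathcal{Q}_- .
\end{equation}
Let $\Psi_t^*dQ=J_t\,dY\wedge dX$. By \eqref{trace} we have
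$\Tr\Psi_t^2=|X|^2+|v_t|^2$, so
\begin{equation}\label{pullback}
  \Psi_t^*\omega=e^{-|X|^2-|v_t|^2}J_t\;dY\wedge dX .
\end{equation}

\medskip\noindent\emph{Step 1: Completing the square.}
We have $g(PS(Y,X),A)=e^{-|X|^2-2i\langle X,a_+\rangle}$. Since $J$ is a
polynomial in $X$, we may shift $X\to X-ia_+$, one coordinate at a time.
This gives
\[
  F(Y,A)=e^{-|a_+|^2}\int_{\mathcal{Q}_+}e^{-|X|^2}J(Y,X-ia_+)\,|dX| .
\]
Now
\[
  \Psi_1(Y,X)=PS\big(Y,X-ia_+(Y)\big)+iA .
\]
In the Jacobian matrix of the right hand side, the dependence of $a_+$
on $Y$ only adds complex linear combinations of the $X$-columns to the
$Y$-columns. Hence $J_1(Y,X)=J(Y,X-ia_+)$. Moreover
$|a_+|^2=\Tr A^2+|a_-|^2$ by \eqref{trace}, and therefore
\begin{equation}\label{completed}
  F(Y,A)=e^{-\Tr A^2}\int_{\mathcal{Q}_+}
  e^{-|X|^2-|v_1|^2}J_1(Y,X)\,|dX| .
\end{equation}

\medskip\noindent\emph{Step 2: Decay along the homotopy.}
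Choose $0<\delta\le1$ with $As\ge\delta$ on the given compact set. Then
also $sA=s(As)s\ge\delta$. From $se^{-Y}=e^Ys$ we obtain
\[
  \langle sY,a_-\rangle=\mathrm{Re}\Tr\big(Ys\,e^{-Y}Ae^{Y}\big)
  =\Tr\big(Ye^{2Y}sA\big).
\]
For real $y$ one has $1+ye^{2y}\ge2\max(y,0)^2$. In particular the
hermitian matrix $1+Ye^{2Y}$ is positive semidefinite. The eigenvalues
$y_j$ of $Y$ are symmetric about zero, because $sYs=-Y$. It follows that
\[
  \Tr\big((1+Ye^{2Y})\,sA\big)\ge\delta\Tr\big(1+Ye^{2Y}\big)
  \ge2\delta\sum_{y_j>0}y_j^2=\delta|Y|^2 .
\]
Thus $\langle sY,a_-\rangle\ge\delta|Y|^2-\Tr sA$. Together with
$|sY|=|Y|$ this yields
\[
  |Y|\,|v_t|\ge\langle sY,v_t\rangle\ge\delta|Y|^2-\Tr sA
  \qquad(0\le t\le1).
\]
So $|v_t|\ge\delta|Y|/2$ outside a fixed ball in $\mathfrak{p}$.

By the exponential series, $e^Y$ and its first derivatives are bounded
by $Ce^{|Y|}$. The first derivatives of $\Psi$ with respect to $t$, $Y$
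and $X$ are therefore bounded by $C(1+|X|)e^{C|Y|}$. Hence every
coefficient of $\Psi^*\omega$, including those of the terms containing
$dt$, has modulus at most
\begin{equation}\label{decay}
  C(1+|X|)^Ne^{C|Y|}\,e^{-|X|^2-\delta^2|Y|^2/4}
  \le C\,e^{-b(|X|^2+|Y|^2)} .
\end{equation}
In view of \eqref{completed}, this proves the bound on $F$.

\medskip\noindent\emph{Step 3: Stokes' theorem.}
Apply Stokes' theorem to the closed form $\Psi^*\omega$ on
$[0,1]\times B_R$, where $B_R$ is the ball of radius $R$ in
$\mathfrak{p}\oplus\mathcal{Q}_+$. By \eqref{decay} the contribution of
$[0,1]\times\partial B_R$ tends to zero as $R\to\infty$. So
$\int\Psi_1^*\omega=\int\Psi_0^*\omega$. The map $\Psi_0(Y,X)=X-iYs$ is
linear, with $J_0=(-i)^m$. By \eqref{completed} and \eqref{pullback},
\[
  e^{\Tr A^2}\int_{\mathfrak{p}}F(Y,A)\,|dY|=\int\Psi_1^*\omega
  =(-i)^m\int e^{-|X|^2-|Y|^2}|dY||dX|=c . \qedhere
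\]
\end{proof}

\subsection{The volume of the PS domain}\label{size}

The next lemma lets us compare absolute integrals over the parameters
$(Y,X)$ with integrals over $\mathcal{Q}$.

\begin{lem}\label{lem_size}
The parametrization $PS$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item It is injective on $\mathfrak{p}\times U$.
\item With $Q=PS(Y,X)$,
\[
  \int_{\mathfrak{p}\oplus\mathcal{Q}_+}
  \frac{e^{-\Tr Q^2}}{(1+|Q_-|^2)^{N}}\,|J(Y,X)|\,|dY||dX|<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) Suppose $PS(Y,X)=PS(Y',X')$ with $X\in U$. Then $X=uX'u^{-1}$ for
$u=e^{-Y}e^{Y'}$. Since $X'$ commutes with $s$, the matrix $X$ commutes
with $S=usu^{-1}\in\mathcal{Q}$. It also commutes with $s$, and hence
with $S_-=\frac12(S-sSs)$. Writing $S_-=Zs$ with $Z\in\mathfrak{p}$, we
find $[Z,X]s=0$. As $\Delta(X)\ne0$, this forces $Z=0$.

So $S$ commutes with $s$, and $(Ss)^2=S^2s^2=1$. But
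$Ss=u\,(su^{-1}s)=uu^\dagger$ is positive definite, whence
$uu^\dagger=1$. This says $e^{2Y'}=e^{2Y}$. The exponential map is
injective on hermitian matrices, so $Y'=Y$ and $X'=X$.

ii) On the image of $PS$ we have $\Tr Q^2=|X|^2\ge0$, and thus
\[
  1+|Q|^2=1+\Tr Q^2+2|Q_-|^2\le2\,(1+\Tr Q^2)(1+|Q_-|^2).
\]
The fraction under the integral is therefore at most $C(1+|Q|^2)^{-N}$.
We may restrict the integral to the open set where $X\in U$ and $J\ne0$.
There $PS$ is an injective local diffeomorphism by i). Changing
variables bounds the integral by
$C\int_{\mathcal{Q}}(1+|Q|^2)^{-N}|dQ|<\infty$.
\end{proof}

\subsection{The regulator as an average over $A$}\label{regulator}

For a Schwartz function $h$ on $\mathcal{Q}_-$ put
\[
  \hat h(Q)=\int_{\mathcal{Q}_-}h(W)\,e^{2i\langle Q_-,W\rangle}\,|dW|,
  \qquad T(h)=\int_{PS}g(Q,A)\,\hat h(Q)\,dQ .
\]
The normalized Gaussian
$h_\epsilon(W)=(\pi\epsilon)^{-m/2}e^{-|W|^2/\epsilon}$ has
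$\hat h_\epsilon=\chi_\epsilon$, so the integral in theorem \ref{main}
is $T(h_\epsilon)$. Let $\nabla^2$ be the Laplacian on $\mathcal{Q}_-$.

\begin{lem}\label{lem_T}
Let $A\in\mathcal{Q}$ and $As\ge\delta>0$.
\begin{enumerate}[label=\roman*)]
\item The integral $T(h)$ converges absolutely, and
$|T(h)|\le C\,\|(1-\frac14\nabla^2)^Nh\|_{L^1}$ with $C$ independent of
$A$ and $h$.
\item If $h$ is supported in the ball $|W|\le\delta/2$, then
\[
  T(h)=c\int_{\mathcal{Q}_-}h(W)\,e^{-\Tr(A+W)^2}\,|dW| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) Integration by parts gives
\[
  (1+|Q_-|^2)^N\,|\hat h(Q)|\le\|(1-\tfrac14\nabla^2)^Nh\|_{L^1}.
\]
Since $|g(Q,A)|=e^{-\Tr Q^2}$, the claim follows from lemma
\ref{lem_size} ii).

ii) By \eqref{trace},
$g(Q,A)\,e^{2i\langle Q_-,W\rangle}=g(Q,A+W)$. By i) we may compute
$T(h)$ by integrating over $X$ first. At fixed $Y$ the integrals over
$X$ and $W$ can be interchanged, as the integrand has modulus
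$|h(W)|\,e^{-|X|^2}|J(Y,X)|$. Hence
\[
  T(h)=\int_{\mathfrak{p}}\Big(\int_{\mathcal{Q}_-}
  h(W)\,F(Y,A+W)\,|dW|\Big)|dY| .
\]
For $|W|\le\delta/2$ we have $(A+W)s\ge\delta/2$, so lemma
\ref{lem_iterated} applies to the compact set of these matrices $A+W$.
Its bound permits us to integrate over $Y$ first, and its formula gives
the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Choose $\delta>0$ with $As\ge\delta$. Absolute convergence is contained
in lemma \ref{lem_T} i). Let $\varphi$ be a smooth function on
$\mathcal{Q}_-$ which equals one for $|W|\le\delta/4$ and zero for
$|W|\ge\delta/2$. For $\epsilon\le1$, the derivatives of
$(1-\varphi)h_\epsilon$ of order at most $2N$ vanish for $|W|<\delta/4$,
and elsewhere they are bounded by
$C\epsilon^{-2N-m/2}(1+|W|)^{2N}e^{-|W|^2/\epsilon}$. Their $L^1$ norms
are thus $O(e^{-b/\epsilon})$. Apply part ii) of lemma \ref{lem_T} to
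$\varphi h_\epsilon$ and part i) to $(1-\varphi)h_\epsilon$. This gives
\begin{equation}\label{final}
  T(h_\epsilon)=c\int_{\mathcal{Q}_-}h_\epsilon(W)\,\varphi(W)\,
  e^{-\Tr(A+W)^2}\,|dW|+O(e^{-b/\epsilon}).
\end{equation}
The probability densities $h_\epsilon$ concentrate at $W=0$ as
$\epsilon\to0$, so the right hand side tends to $c\,e^{-\Tr A^2}$.
\end{proof}

\begin{rem}
As noted in \cite{MZ}, the convergence is uniform on $As\ge\delta$. This
can be read off from \eqref{final}. The error bound there does not
depend on $A$, and $e^{-\Tr A^2}$ has bounded gradient on the convex set
$As\ge\delta/2$, where
$\Tr A^2=\Tr(As\cdot sA)\ge\frac\delta2\Tr sA\ge\frac\delta2|A|$.
\end{rem}

\begin{rem}
The proof does not distinguish between semisimple and reductive
$\mathfrak{g}$, and it does not use the assumption of \cite{MZ} that
$\exp(\mathfrak{k})$ is closed.
\end{rem}

\subsection{The sign of the Jacobian}\label{jacobian}

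The theorem required no formula for $J$. For corollary \ref{signs} we
need its zeros and its sign.

\begin{proof}[Proof of corollary \ref{signs}]
For $Y,Z\in\mathfrak{p}$ the derivative of the exponential map is
\[
  e^{-Y}\frac{d}{dt}e^{Y+tZ}\Big|_{t=0}
  =\frac{1-e^{-\ad Y}}{\ad Y}\,Z=M_YZ+R_YZ .
\]
Here $M_Y=\sinh(\ad Y)/\ad Y$ collects the even powers of $\ad Y$ and
$R_Y$ the odd ones, so $M_YZ\in\mathfrak{p}$ and $R_YZ\in\mathfrak{k}$.
The differential of $PS$ at $(Y,X)$, followed by $e^{-\ad Y}$ and then
by $L^{-1}$, is consequently the block-triangular map
\[
  (Z,X')\mapsto\big([M_YZ,X]s,\ X'+[R_YZ,X]\big).
\]
On $\mathcal{Q}$ the operator $\ad Y$ sends $\mathcal{Q}_\pm$ to
$\mathcal{Q}_\mp$. It is thus traceless, and $e^{-\ad Y}$ has
determinant one. We conclude that
\[
  J(Y,X)=\det\big(M_Y|_{\mathfrak{p}}\big)\,\Delta(X).
\]
The first factor is positive, because $\ad Y$ is self-adjoint and
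$\sinh(x)/x>0$ for real $x$. Hence $PS$ is regular on
$\mathfrak{p}\times U$, with $\sgn J=\sgn\Delta$. By lemma
\ref{lem_size} i) it maps this set diffeomorphically onto an open set
$\mathrm{D}$. The complement of $\mathfrak{p}\times U$ is a null set,
and so is its image under the smooth map $PS$. The formula of the
corollary now follows from theorem \ref{main} by a change of variables.
\end{proof}

\end{document}
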